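# Marginal cost plus a markup: a short proof of the profit–welfare theorem for large markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anshelevich, Kar and Sekar proved that item prices can approximate profit and welfare simultaneously in large markets with multi-minded buyers and production costs. We give a short, self-contained proof. Every good is priced at marginal cost plus a common markup, and we track welfare net of that markup. The proof also gives better bounds, and its profit guarantee is tight up to a constant when measured against optimal welfare.

## 1. Model and result

We use the model of Anshelevich, Kar and Sekar [1]. There are finitely many goods $t$ and finitely many types $i$ of infinitesimal buyers.

**Buyers.** A buyer of type $i$ wants any one bundle from a given list $B_i$ of nonempty bundles. Let $\ell$ and $L$ be the smallest and largest sizes of listed bundles, and let $\Delta=L/\ell$.

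The values of type $i$ are described by an inverse demand function $\lambda_i$, which is nonnegative, nonincreasing and continuously differentiable. Serving a mass $x$ of this type creates value $u_i(x)=\int_0^x\lambda_i$. The population of a type may be finite or infinite. If it is infinite, then $\lambda_i(x)\to0$, so demand is finite at positive prices.

All types have the same peak value, which we scale to $\lambda_i(0)=1$. Each $\lambda_i$ is *$\alpha$-strongly regular* for a fixed $\alpha\in[0,1)$. This means that, where $\lambda_i>0$, the function $h_i=\lambda_i/|\lambda_i'|$ (possibly $+\infty$) satisfies
$$h_i(s)\le h_i(a)+\alpha(s-a)\qquad\text{for }a<s. \tag{SR}$$

**Costs.** Producing $y$ units of good $t$ costs $C_t(y)=\int_0^y c_t$. Costs are *doubly convex*: each $c_t$ is continuous, convex and nondecreasing, with $c_t(0)=0$. We use this through two immediate consequences:
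$$C_t(y)\le \tfrac12\,y\,c_t(y),\qquad c_t(2y)\ge 2c_t(y). \tag{DC}$$

**Outcomes.** An allocation $z$ gives bundle $S\in B_i$ to a mass $z_{iS}\ge0$ of type $i$, without exceeding any type's population. Write
$$x_i=\sum_{S}z_{iS},\qquad y_t=\sum_i\sum_{S\ni t}z_{iS},\qquad Y(z)=\sum_t y_t .$$
The welfare of $z$ is $SW(z)=\sum_i u_i(x_i)-\sum_t C_t(y_t)$, and $SW^*$ is the optimal welfare. At item prices $p\ge0$, the profit is $\pi=p\cdot y-\sum_tC_t(y_t)$.

The outcome $(p,z)$ is *envy-free* if every buyer makes a utility-maximizing choice. Equivalently, $z$ maximizes total buyer utility $\sum_i u_i(x_i)-p\cdot y$. This maximum is nonnegative, so every envy-free outcome has $\pi\le SW(z)\le SW^*$. A profit guarantee against $SW^*$ is therefore also one against optimal profit.

As in [1], the algorithm chooses both prices and an envy-free allocation, and concave welfare-maximization programs are taken to be solvable in polynomial time.

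### The known theorem

The main theorem of [1] (Theorem 5.1) gives a polynomial-time envy-free outcome that approximates profit within $O((1+\log\Delta)/(1-\alpha))$ and welfare within $O(1/(1-\alpha))$. Its explicit factors, both against $SW^*$, are respectively
$$2(\log_2\Delta+2)\Big(8+2(1-\alpha)^{-1/\alpha}+\frac4{1-\alpha}\Big)\qquad\text{and}\qquad 12+\frac{12}{1-\alpha}.$$
I know of no simpler proof or better bound in this generality. The unit-demand case with $\alpha=0$ was treated earlier in [2]. Anshelevich and Sekar [3] later developed a price-doubling framework for markets with finitely many buyers.

### What is proved here

Put
$$K=4+\frac4{1-\alpha},\qquad N=\lceil\log_2\Delta\rceil+3 .$$

**Theorem.** *By solving $N+1$ concave programs, one can find an envy-free outcome with*
$$\pi\ge\frac{SW^*}{2(K+N)}\qquad\text{and}\qquad SW\ge\frac{SW^*}{K+1}.$$
*Moreover, this outcome has $SW\ge SW^*/2$ or $SW^*-SW\le K\pi$.*

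Both factors are smaller than those of [1] for every $\alpha$ and $\Delta$, and the last sentence implies the profit–welfare trade-off stated there for multi-minded buyers. The profit factor is $O(\log\Delta+\frac1{1-\alpha})$, a sum instead of a product. A bound of this order is not stated in [1], although it can be extracted from the intermediate inequalities there.

The main contribution is the proof. The argument in [1] imposes reserve prices through dummy buyers. It then builds a benchmark with personalized prices, and uses two separate arguments to charge lost welfare to "saturated" goods. We replace the reserve by an additive markup and track the optimal value of the corresponding program. The effect of doubling the markup then takes one line to bound. The dummy buyers, the benchmark, the classification of goods and the arguments that charge to saturated goods all disappear.

**Credit.** Doubling a price and returning the first profitable outcome is the scheme of [1, 3]. Recovering lost utility as revenue along a family of prices appears in Balcan, Blum and Mansour [4] and in Chawla, Teng and Tzamos [5]. Feldman, Gravin and Lucier [6] use uniform additive increases of bundle prices. Lemma 1 below is a variant of the tail estimates in [1, Appendix D], and Lemma 2 is weak duality applied at twice the marginal costs. No result from these papers is assumed.

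## 2. The proof

### Markup prices

For $r>0$, define
$$W(r)=\max_z\ \big[SW(z)-rY(z)\big].$$
The objective is concave. The maximum is attained, because $u_i(x)=o(x)$ for any infinite population. Let $z=z(r)$ be a maximizer, and set
$$m_t=c_t(y_t),\qquad p_t=m_t+r .$$
With $p$ held fixed, total buyer utility is concave and has the same gradient at $z$ as the objective above. So $z$ maximizes it too, and $(p,z)$ is envy-free.

Let $\pi(r)$ be the profit of this outcome. By (DC), $\pi(r)\ge rY(z)+\frac12\,m\cdot y$. Hence
$$rY(z)\le\pi(r)\qquad\text{and}\qquad p\cdot y\le2\pi(r). \tag{1}$$
Using $z$ as a candidate in the program for $2r$ gives
$$W(2r)\ \ge\ W(r)-rY(z)\ \ge\ W(r)-\pi(r). \tag{2}$$
Every served buyer has value at most $1$ and takes at least $\ell$ goods, so
$$W(r)\le0\qquad\text{for } r\ge1/\ell. \tag{3}$$

It remains to compare $SW^*$ with $W(r)$ for one small markup. This is the only place where regularity is used.

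### A small markup

Put $\beta=\frac{1+\alpha}{1-\alpha}$, so that $K=2(\beta+3)$.

**Lemma 1.** *If $\lambda_i(x)\le1/e$ and $x'\ge x$, then $u_i(x')-u_i(x)\le\beta\,x\lambda_i(x)$.*

*Proof.* Drop the index $i$. We may assume $\lambda(x)>0$. The mean value theorem for $-\ln\lambda$ gives $a\in(0,x)$ with $x/h(a)=-\ln\lambda(x)\ge1$. Thus $h(a)\le x$, and (SR) gives
$$\lambda(s)\le-(x+\alpha s)\lambda'(s)\qquad\text{for all } s\ge x.$$
(This is trivial where $\lambda(s)=0$.) Equivalently,
$$(1-\alpha)\lambda(s)\le-\frac{d}{ds}\big[(x+\alpha s)\lambda(s)\big].$$
Integrating from $x$ to $x'$ yields $(1-\alpha)\int_x^{x'}\lambda\le(1+\alpha)x\lambda(x)$. ∎

**Lemma 2.** *For $r=1/(8L)$, we have $SW^*\le W(r)+K\pi(r)$.*

*Proof.* Take $z,m,p$ as above. Let $q_i$ and $\mu_i$ be the least price of a bundle in $B_i$ under $p$ and under $m$, respectively. Then $q_i\le\mu_i+\frac18$. Let $z'$ be any allocation, with totals $x'$ and $y'$. We claim that, for every type and every good,
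$$u_i(x_i')-u_i(x_i)\le 2\mu_ix_i'+\beta q_ix_i, \tag{4}$$
$$C_t(y_t')-C_t(y_t)\ge 2m_ty_t'-3m_ty_t. \tag{5}$$

For (4), we may assume $x_i'>x_i$. Then some buyers of type $i$ decline to buy at prices $p$, so $\lambda_i(x_i)\le q_i$.

- If $q_i\le\frac14$, Lemma 1 bounds the left side by $\beta q_ix_i$.
- If $q_i>\frac14$, then $q_i\le2\mu_i$, and the left side is at most $q_ix_i'\le2\mu_ix_i'$.

For (5), first suppose $y_t'\le2y_t$. By convexity, the left side is at least $m_t(y_t'-y_t)\ge m_t(2y_t'-3y_t)$. Beyond $2y_t$, the left side has slope at least $c_t(2y_t)\ge2m_t$ as a function of $y'_t$, so the inequality persists.

Now sum (4) over types and subtract the sum of (5) over goods. Since $\sum_i\mu_ix_i'\le m\cdot y'$ and $\sum_iq_ix_i=p\cdot y$, we get
$$SW(z')-SW(z)\le\beta\,p\cdot y+3\,m\cdot y .$$
Finally, $SW(z)=W(r)+rY(z)$ and $rY(z)+3\,m\cdot y\le3\,p\cdot y$. By (1),
$$SW(z')\le W(r)+(\beta+3)\,p\cdot y\le W(r)+K\pi(r).\qquad∎$$

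### Proof of the theorem

Let $r_j=2^j/(8L)$ and $\pi_j=\pi(r_j)$. The algorithm computes $SW^*$ and the outcomes for $j=0,\dots,N-1$. It returns the first outcome whose profit is at least
$$\tau=\frac{SW^*}{2(K+N)}.$$

By Lemma 2 and repeated use of (2), for every $k\ge0$,
$$SW^*\le K\pi_0+\sum_{j<k}\pi_j+W(r_k). \tag{6}$$
If $1\le k\le N$ and $\pi_0,\dots,\pi_{k-1}$ are all less than $\tau$, then (6) gives $W(r_k)>SW^*/2$. This is impossible for $k=N$, by (3), since $r_N\ge1/\ell$. So the algorithm returns some index $k<N$, and the profit bound holds.

Let $SW$ be the welfare of the returned outcome. It is at least $W(r_k)$ and at least $\pi_k$.

- If $k\ge1$, then $SW\ge W(r_k)>SW^*/2$.
- If $k=0$, then (6) gives $SW^*\le K\pi_0+SW\le(K+1)\,SW$. ∎

This completes the proof. The two appendices are supplements and are not needed for it.

## Appendix A. The profit factor is tight against $SW^*$

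In the following two instances all costs are zero. Together they show that no item pricing guarantees a factor of smaller order than $\log\Delta+\frac1{1-\alpha}$ against $SW^*$.

**Dependence on $\alpha$.** For $0<\alpha<1$, take one good and $\lambda(x)=(1+\alpha x)^{-1/\alpha}$ on $[0,\infty)$. Then $h(x)=1+\alpha x$ and $SW^*=1/(1-\alpha)$. By Bernoulli's inequality, the profit from selling $x$ units is $x\lambda(x)\le x/(1+x)<1$.

**Dependence on $\Delta$.** Logarithmic gaps for buyers with identical values are known [7]. Here is a version in the present model. Take $n$ goods. For every nonempty set $S$ of goods, create a type that wants only $S$, has mass $1/\big(|S|\binom n{|S|}\big)$, and has values uniform on $[0,1]$. Then (SR) holds with $\alpha=0$, we have $\Delta=n$, and $SW^*=\frac12\sum_{k\le n}\frac1k$.

Fix any prices and order the goods uniformly at random. Let $Q_k$ be the total price of the first $k$ goods. Given the set of these $k$ goods, the expected value of $Q_k-Q_{k-1}$ is $Q_k/k$. So the profit is
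$$\sum_{k=1}^n\frac1k\,\mathbb E\big[Q_k(1-Q_k)^+\big]=\mathbb E\sum_{k=1}^n(Q_k-Q_{k-1})(1-Q_k)^+\le\int_0^1(1-q)\,dq=\frac12 .$$
The gap is therefore at least $\ln\Delta$.

## Appendix B. The sharper constants for unit demand

Let $\theta=(1-\alpha)^{1/\alpha}$, with $\theta=1/e$ when $\alpha=0$. For unit-demand buyers, [1, Theorem 3.2] gives profit factor $\frac2\theta+\frac\alpha{1-\alpha}$ and welfare factor $\frac{2-\alpha}{1-\alpha}$. A single concave program recovers this result with a smaller profit factor. The price formula below is the stopping rule of the ascending procedure in [2], and the one-variable estimate follows [1, Appendix D].

**Proposition.** *If all listed bundles have the same size $\ell$, one concave program gives an envy-free outcome with*
$$SW^*\le\Big(\frac1\theta+\frac1{1-\alpha}\Big)\pi\qquad\text{and}\qquad SW^*\le\frac{2-\alpha}{1-\alpha}\,SW .$$

*Proof.* Let $z$ maximize $\sum_iu_i(x_i)-(1-\theta)\sum_tC_t(y_t)-\theta Y(z)/\ell$. Set $m_t=c_t(y_t)$ and $p_t=(1-\theta)m_t+\theta/\ell$. The gradient argument of Section 2 shows that $(p,z)$ is envy-free.

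Define $q_i$ and $\mu_i$ as in Lemma 2. The vectors $p$ and $m$ rank listed bundles identically, so $q_i-\mu_i=\theta(1-\mu_i)$ and $m\cdot y=\sum_i\mu_ix_i$. Thus $\pi=G+P$, where
$$G=\sum_i(q_i-\mu_i)x_i,\qquad P=m\cdot y-\sum_tC_t(y_t)\ge0 .$$
Since $u_i(x_i)\le x_i$, we have $SW(z)\le G/\theta+P\le\pi/\theta$.

Both claims now follow once we show $SW^*-SW(z)\le G/(1-\alpha)$. For any allocation $z'$, convexity of the costs gives
$$SW(z')-SW(z)\le\sum_i\int_{x_i}^{x_i'}(\lambda_i-\mu_i).$$
Drop the index and write $f=\lambda-\mu$. It suffices to prove
$$(1-\alpha)\int_x^{x'}f\le(q-\mu)x. \tag{7}$$

If $\mu>1$, then $x=0$ and $f<0$, so (7) holds. Otherwise $q\ge\mu$ and $f\ge0$ on $[0,x)$, so (7) is clear unless $x'>x$ and $f(x)>0$. In that case $f(x)\le q-\mu=\theta f(0)$, and in particular $x>0$.

Where $f>0$, put $g=f/|f'|=(1-\mu/\lambda)h$. The factor $1-\mu/\lambda$ is nonincreasing and lies in $(0,1]$, so $g$ also satisfies (SR). Put $b(s)=(1-\alpha)x+\alpha s$. If $g(x)>x$, then $g>b$ on $[0,x]$, and
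$$\ln\frac{f(0)}{f(x)}=\int_0^x\frac{ds}{g(s)}<\int_0^x\frac{ds}{b(s)}=\ln\frac1\theta ,$$
a contradiction.

Hence $g(x)\le x$, and so $g\le b$ to the right of $x$ as long as $f>0$. Equivalently, $(1-\alpha)f\le-(bf)'$ there. Integrating over the part of $[x,x']$ where $f>0$ bounds the left side of (7) by $xf(x)\le(q-\mu)x$. ∎
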